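\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sa}{\mathcal S}
\newcommand{\Y}{\mathcal Y}
\newcommand{\x}{\mathsf x}
\newcommand{\y}{\mathsf y}
\newcommand{\W}{\mathsf W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
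\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\onb}{onb}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Tensor powers of biprojections and the number of minimal intermediate subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N\subset M$ be an irreducible subfactor of finite index and let
$D=\dim(N'\cap M_1)\le[M:N]$. We prove that $N\subset M$ has at most
$D^{O(\sqrt{\log D})}$ minimal (or maximal) intermediate subfactors, and at most
$D^{O(\log D)}$ intermediate subfactors in all. The earlier bounds in terms of $D$
were exponential. The second estimate is optimal up to the constant in the exponent.
The first is a step towards the polynomial bound conjectured by Bakshi, Das, Liu and
Ren, which remains open.
\end{abstract}
\maketitle

\section{Introduction}

The Jones index \cite{Jo1} measures the size of an inclusion $N\subset M$ of
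II$_1$ factors, and it is natural to ask how far it controls the lattice
$\LL(N\subset M)$ of intermediate von Neumann algebras. When $N\subset M$ is
irreducible, the members of this lattice are factors, and Bisch \cite{Bi1} identified
them with the biprojections in $N'\cap M_1$. The question contains a problem on finite
groups: for an outer action of $G$ on a factor $R$ and $H\le G$, the lattice of
$R\rtimes H\subset R\rtimes G$ is the interval of subgroups between $H$ and $G$.

Let $N\subsetneq M$ be irreducible of finite index and put $D=\dim(N'\cap M_1)$, so
that $2\le D\le[M:N]$. Watatani \cite{Wa} proved that $\LL(N\subset M)$ is finite, and
Longo \cite{Lo} made this quantitative. Bakshi, Das, Liu and Ren \cite{BDLR} used an
angle between intermediate subfactors to obtain the bound $9^{[M:N]}$. Azzouz,
M.~Ghosh and Palcoux \cite{AGP} lowered it to $2^{D-1}$. I.~Ghosh and Kumar \cite{GK}
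then obtained $2+3\lfloor\tau_{D-2}/2\rfloor$, where $\tau_j$ is the kissing number in
dimension $j$; this is still exponential in $D$. Our first result is
quasi-polynomial in $D$, however large the index may be.

\begin{theorem}\label{Thm:inter}
There is an absolute constant $C$ such that every finite index, irreducible subfactor
satisfies $|\LL(N\subset M)|\le D^{C\log D}$.
\end{theorem}

Only the constant can be improved: for $R\subset R\rtimes\mathbb Z_2^{2a}$ we have
$D=2^{2a}$, and there are at least $2^{a^2}$ intermediate subfactors. For intervals of
subgroups, the sharp bound in terms of the index is due to Palcoux and Spiga \cite{PS}.

Minimal and maximal intermediate subfactors are expected to be much scarcer.
Guralnick and Xu \cite{GX} studied them in connection with Wall's conjecture on maximal
subgroups. In \cite{BDLR} their number is shown to be less than $3^D$, and the
following is proposed.

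\begin{conjecture}[\cite{BDLR}]\label{Conj}
The number of minimal intermediate subfactors of a finite index, irreducible subfactor
is bounded by a polynomial in the index.
\end{conjecture}

For maximal subgroups, polynomial bounds were proved by Liebeck, Pyber and Shalev
\cite{LPS} and, in the relative case, by Lucchini, Moscatiello and Spiga \cite{LMS}.
Both proofs use the classification of finite simple groups. Our main result holds for
all irreducible subfactors, and replaces the exponent $\log D$ by its square root.

\begin{theorem}\label{Thm:min}
There is an absolute constant $C$ such that every finite index, irreducible subfactor
has at most
\[
D^{C\sqrt{\log D}}\le[M:N]^{C\sqrt{\log[M:N]}}
\]
minimal intermediate subfactors. The same bound holds for maximal ones.
\end{theorem}

This falls short of Conjecture \ref{Conj}, which we do not settle.

In place of a packing argument for the normalized biprojections $\xi_P$, we use their
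tensor powers. The key point is that $O(\sqrt{\log D})$ copies of $\xi_P$ suffice to
produce a non-scalar element of $P'\cap M_1$, by an operator which does not depend on
$P$ and which leaves the copies almost intact.

\begin{theorem}\label{Thm:rep}
Let $s\ge10+\sqrt{\log_2D}$ be an integer and put $\zeta_P=\xi_P^{\otimes61s}$. The
intermediate subfactors $P\ne M$ can be divided into at most $D$ classes with the
following property. For each class there are a contraction $U$ and unit vectors
$\eta_P\in P'\cap M_1$ such that, for all $P$ in the class,
\[
|\ip{\eta_P}{\xi_M}|\le\tfrac12,\qquad
\|U\zeta_P-\eta_P\otimes\zeta_P\|\le10\cdot4^{-s}.
\]
\end{theorem}

An entropy argument shows that vectors produced in this way are rigid: under a
suitable measure on the class, most of the angles between them are small. A large
family of maximal intermediate subfactors therefore has a non-scalar element that
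almost commutes with most of its members. A second use of the same rigidity gives a
contradiction.

Several of the tools have precedents. The operator $W$ below is an analogue of a
multiplicative unitary, and biprojections play the role of the pre-subgroups of Baaj,
Blanchard and Skandalis \cite{BBS}. Lemma \ref{Lem:ER} is a form of the random
subproducts of Erd\H os and R\'enyi \cite{ER}. Ettinger, H\o yer and Knill \cite{EHK}
recover a subgroup from tensor powers of a state by tests that barely disturb it.
Optimizing an entropy functional, as in \S\ref{Sec:number}, is in the spirit of
\cite{GGMT}.

In \S\ref{Sec:pre} we collect facts about convolution and entropy. In
\S\ref{Sec:tensor} we estimate projections onto spans of tensor powers of
biprojections. Theorem \ref{Thm:rep} is proved in \S\ref{Sec:rep}, and Theorems
\ref{Thm:min} and \ref{Thm:inter} in \S\ref{Sec:number}.

\section{Preliminary}\label{Sec:pre}

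Write $n=[M:N]$, $\LL=\LL(N\subset M)$, $\A=N'\cap M_1$ and $\Tr=n\cdot tr$. Let $\HH$
be $\A$ with the inner product $\ip xy=\Tr(y^*x)$; the algebra $\A$ acts on it by left
multiplication. For $P\in\LL$ with Jones projection $e_P$, put
\[
k_P=\Tr(e_P)=[P:N],\qquad \xi_P=e_P/\sqrt{k_P},\qquad \A_P=P'\cap M_1 .
\]
In particular $\xi_M=1/\sqrt n$. We write $\onb(\cdot)$ for an orthonormal basis, and
$\Phi\preceq\Psi$ when $\Psi-\Phi$ is completely positive.

Let $m\colon L^2(M)\otimes_NL^2(M)\to L^2(M)$ be the multiplication map. For
$x,y\in\A$ set
\[
x*y=m(x\otimes_Ny)m^*,\qquad \bar x=Jx^*J,\qquad \lambda(x)y=x*y .
\]
In planar terms, $x*y$ is $\sqrt n$ times the coproduct and $\bar x$ is the rotation of
$x$ by $\pi$. The following facts are standard; see \cite{Jo2,Liu,JLW}. Convolution is
associative with unit $e_N$, and is a completely positive map $\A\otimes\A\to\A$. The
linear involution $x\mapsto\bar x$ preserves $\Tr$ and adjoints, and reverses both
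products. Moreover
\begin{equation}\label{Equ:frob}
x*1=1*x=\Tr(x)1,\qquad
\Tr(z(x*y))=\Tr((\bar x*z)y)=\Tr((z*\bar y)x).
\end{equation}
Hence $\Tr(x*y)=\Tr(x)\Tr(y)$ and $\lambda(x)^*=\lambda(\bar x^*)$, so $(\A,*)$ is a
$C^*$-algebra. Define $\Delta\colon\A\to\A\otimes\A$ by
$(\Tr\otimes\Tr)(\Delta(z)(x\otimes y))=\Tr(z(x*y))$. This map is unital and completely
positive, and
\begin{equation}\label{Equ:haar}
(\Tr\otimes\id)\Delta(z)=(\id\otimes\Tr)\Delta(z)=\Tr(z)1 .
\end{equation}

The next lemma records the exchange relations \cite{Bi1,La} in the form we need.
Parts (c) and (d) are variants of Landau's theorem on the coproduct of two
biprojections.

\begin{lemma}\label{Lem:bip}
Let $P,Q\in\LL$.
\begin{enumerate}
\item[(a)] $\bar e_P=e_P$, and $E_P:=\lambda(e_P)/k_P$ is the trace preserving
conditional expectation onto $\A_P$.
\item[(b)] If $z\in e_P\A$ or $z\in\A e_P$, then $e_P*z=z*e_P=\Tr(z)e_P$.
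\item[(c)] $(e_Pe_Q)*(e_Pe_Q)=\Tr(e_Pe_Q)\,e_Pe_Q$.
\item[(d)] If $y\in\A_P$ and $z\in\A_Q$, then
$(z^**\bar y)(e_Q*e_P)=\ip yz\,e_Q*e_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Je_PJ=e_P$, and $e_P*x=\sum_j\mu_jx\mu_j^*$ for a Pimsner--Popa basis
$\{\mu_j\}$ of $P/N$. Irreducible subfactors are extremal, so (a) follows from
\cite[Proposition 2.7]{Bi2}.

By irreducibility, the $P$-$N$ bimodule $L^2(P)$ is simple and occurs once in
$L^2(M)$. So $e_P$ is a minimal and central projection of $\A_P$. This gives
$E_P(z)=\Tr(z)e_P/k_P$ for $z$ as in (b), and rotation gives the other half of (b).

An element $a\in\A_P$ commutes with left multiplication by $P$, so
\begin{equation}\label{Equ:exch}
a\,((e_Px)*y)=(e_Px)*(ay)\qquad(x,y\in\A).
\end{equation}
Thus $(e_Pe_Q)*(e_Pe_Q)=e_P((e_Pe_Q)*e_Q)$, and (c) follows from (b).

For (d), put $a=z^**\bar y$. Then $a\in\A_Q$ and $\bar a\in\A_P$. So $ae_P$ is a
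multiple of $e_P$, and its trace is $k_P\ip yz$ by \eqref{Equ:frob}. By
\eqref{Equ:exch}, $a(e_Q*e_P)=e_Q*(ae_P)=\ip yz\,e_Q*e_P$.
\end{proof}

\begin{lemma}\label{Lem:polar}
Let $L=U|L|$ be the polar decomposition of an operator between finite dimensional
Hilbert spaces. For all vectors $v,z$ and all $\sigma>0$,
\[
\|Uv-z\|^2+\|U^*z-v\|^2\le4\sigma^{-2}
\big(\|Lv-\sigma z\|^2+\|L^*z-\sigma v\|^2\big).
\]
\end{lemma}

\begin{proof}
Apply the inequality $|\operatorname{sgn}t-1|\le2|t-\sigma|/\sigma$ to the self-adjoint
operator $\left(\begin{smallmatrix}0&L^*\\L&0\end{smallmatrix}\right)$ and the vector
$v\oplus z$.
\end{proof}

Let $H$ and $S$ denote Shannon and von Neumann entropy, with natural logarithms. Besides
the concavity of $S$ we use three facts, for which see \cite{Wat}.
\begin{itemize}
\item The Holevo quantity $S(\sum\mu_i\rho_i)-\sum\mu_iS(\rho_i)$ does not increase when
one trace preserving completely positive map is applied to all the $\rho_i$.
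\item If $\rho,\rho'$ are density matrices of size $d$ and
$\frac12\|\rho-\rho'\|_1\le\tau$, then $|S(\rho)-S(\rho')|\le\tau\log d+2\sqrt\tau$
(a weak form of the Fannes--Audenaert inequality).
\item If the $p_i$ are probability vectors and $p=\sum\mu_ip_i$, then
$\sum\mu_i\|p_i-p\|_1^2\le2\big(H(p)-\sum\mu_iH(p_i)\big)$ (Pinsker's inequality).
\end{itemize}

\section{Biprojections and tensor powers}\label{Sec:tensor}

\noindent\textbf{Notation}: Tensor factors are called legs. They are identified by
labels rather than by position, and subscripts show on which legs an operator acts. The
map $\ket v_i$ inserts $v$ as leg $i$, and $\bra v_i$ is its adjoint. In every statement
of this section the vectors may have further legs, on which nothing acts.

\begin{definition}
Define an operator on $\HH\otimes\HH$ by
\[
W=\sum_{b\in\onb(\HH)}b^*\otimes\lambda(b),\qquad\text{so that}\qquad
W^*=\sum_{b\in\onb(\HH)}b^*\otimes\lambda(\bar b).
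\]
\end{definition}

For $N\subset N\rtimes G$ this is the unitary
$\delta_g\otimes\delta_h\mapsto\delta_g\otimes\delta_{gh}$. In general it is not unitary.

\begin{lemma}\label{Lem:W}
\begin{enumerate}
\item[(a)] $\bra z_1W\ket y_1=\lambda(yz^*)$,\ \
$\bra z_1W^*\ket y_1=\lambda(\overline{yz^*})$\ \ and\ \
$\bra z_2W\ket y_2=z^**\bar y$.
\item[(b)] $W$ is a contraction, and $W^*(1\otimes\cdot\,)W\preceq\Delta$.
\item[(c)] $(1\otimes E_P)W(e_P\otimes1)=(e_P\otimes1)W(1\otimes E_P)=e_P\otimes E_P$,
and likewise for $W^*$. Both $W$ and $W^*$ fix $e_P\HH\otimes\A_P$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition and \eqref{Equ:frob}. It shows that
$W^*(a\otimes z)=\Delta(z)(a\otimes1)$. Take a Stinespring dilation
$\Delta=V^*\pi(\cdot)V$, with $V$ an isometry defined on $\HH\otimes\HH$. By
\eqref{Equ:haar}, $V_1(a\otimes z)=\pi(z)V(a\otimes1)$ defines another isometry. It
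satisfies $W^*=V^*V_1$ and $V_1(1\otimes c)=\pi(c)V_1$. So $V_1V_1^*$ commutes with
$\pi(\A)$, and
\[
\Delta(c)-W^*(1\otimes c)W=V^*\pi(c)(1-V_1V_1^*)V .
\]
This proves (b). The identities in (c) follow on slicing the first leg by (a) and using
Lemma \ref{Lem:bip}(b). They give $\ip{Wv}v=\|v\|^2$ on $e_P\HH\otimes\A_P$, and the
last assertion follows because $W$ is a contraction.
\end{proof}

\begin{lemma}\label{Lem:ER}
Let $(\W_i,\pi_P)$ be either $(W_{i0},E_P)$ or $(W_{0i},e_P)$, where $\pi_P$ acts on leg
$0$. Put $\Theta=\prod_{i=1}^t\frac12(1+\W_i)$. If $\pi_Py=y$, then $\Theta$ fixes
$y\otimes\xi_P^{\otimes t}$. If $\pi_Py=0$, then $\Theta(y\otimes\xi_P^{\otimes t})$ is
annihilated by $\pi_P$ and has norm at most $2^{-t/2}\|y\|$. The same holds for
$\Theta^*$.
\end{lemma}

\begin{proof}
The first claim is contained in Lemma \ref{Lem:W}(c). That lemma also gives
$\pi_P\W_i\ket{\xi_P}_i=\ket{\xi_P}_i\pi_P$ and
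$\bra{\xi_P}_i\W_i\ket{\xi_P}_i=\pi_P$, and the same for $\W_i^*$. So if $\pi_Py=0$,
then $\W_i(y\otimes\xi_P)$ is annihilated by $\pi_P$ and is orthogonal to
$y\otimes\xi_P$. Each factor therefore at least halves the squared norm.
\end{proof}

\begin{corollary}\label{Cor:rep}
Let $u\in\HH\otimes\E$ be a unit vector and $\zeta_P=\xi_P^{\otimes t}$. There are
contractions $U$ and $U'$, independent of $P$, such that
\[
\Big\|U\zeta_P-\frac{E_Pu}{\|E_Pu\|}\otimes\zeta_P\Big\|\le\frac{2^{1-t/2}}{\|E_Pu\|},
\qquad
\Big\|U'\zeta_P-\frac{u-E_Pu}{\|u-E_Pu\|}\otimes\zeta_P\Big\|\le3\cdot2^{-t/2},
\]
each inequality holding whenever its denominators are nonzero.
\end{corollary}

\begin{proof}
Take $\Theta$ of the first kind. For $L=\Theta\ket u$ put $\sigma=\|E_Pu\|$ and
$z=\sigma^{-1}E_Pu\otimes\zeta_P$. Then $\|L\zeta_P-\sigma z\|\le2^{-t/2}$ and
$L^*z=\sigma\zeta_P$.

For $L=(1-\Theta)\ket u$ put $d=u-E_Pu$, $\sigma=\|d\|$ and
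$z=\sigma^{-1}d\otimes\zeta_P$. Then $L\zeta_P-\sigma z=-\sigma\Theta z$. Since
$E_P\Theta^*z=0$, we also have $L^*z-\sigma\zeta_P=-\bra d\Theta^*z$. Both errors have
norm at most $2^{-t/2}\sigma$. In each case apply Lemma \ref{Lem:polar}.
\end{proof}

\begin{definition}
Let $q_{a,b}$ be the orthogonal projection of $\HH^{\otimes a}\otimes\HH^{\otimes b}$
onto $\sum_{P\in\LL}\xi_P^{\otimes a}\otimes\A_P^{\otimes b}$. The first $a$ legs are
called \emph{rows}.
\end{definition}

For the rest of this section fix $B\in\LL$.

\begin{corollary}\label{Cor:herald}
Let $\Pi$ be the projection onto $\xi_B^{\otimes a}\otimes\A_B^{\otimes b}$. For every
vector $X$,
\[
\|q_{t+a,b}(\xi_B^{\otimes t}\otimes X)-\xi_B^{\otimes t}\otimes\Pi X\|
\le(2a+b)\,2^{-t/2}\,\|q_{a,b}X\| .
\]
\end{corollary}

\begin{proof}
As $\Pi\le q_{a,b}$ and $q_{t+a,b}\le1\otimes q_{a,b}$, we may assume $X=q_{a,b}X$. The
vector $\xi_B^{\otimes t}\otimes\Pi X$ is fixed by $q_{t+a,b}$. By Lemma
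\ref{Lem:bip}(b), $E_Be_B=e_BE_B=\ket{\xi_B}\bra{\xi_B}$ as operators on $\HH$. So
$\Pi$ is a product of $2a+b$ commuting projections, each equal to $E_B$ or $e_B$ on one
leg. Hence $(1-\Pi)X$ is a sum of $2a+b$ vectors of norm at most $\|X\|$, each
annihilated by one of these projections. For each of them form the corresponding $\Theta$
with the $t$ new rows. Since $\Theta^*$ fixes the range of $q_{t+a,b}$, we have
$q_{t+a,b}=q_{t+a,b}\Theta$, and Lemma \ref{Lem:ER} applies.
\end{proof}

These estimates gain a constant factor per row. To gain $2^{-cs^2}$ from $O(s)$ rows we
must use each row many times, and after the first use the rows are only known to lie in
the span of the tensor powers. The next lemma deals with such vectors. We need it in two
cases, in which $\x$ and $\y$ are further legs and $1$ is a row:
\[
\begin{array}{lllll}
\text{(I)}&\Y_P=\A_P,&\W_j=W_{\x j},&\pi=E_B,&
G=\bra{\xi_B}_\x W^*_{\x\y}W_{\x1}\ket{\xi_B}_\x;\\[3pt]
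\text{(II)}&\Y_P=\mathbb C\xi_P,&\W_j=W_{j\x},&\pi=e_B,&
G=\bra{\xi_B}_\x W_{\y\x}W_{1\x}\ket{\xi_B}_\x.
\end{array}
\]
Here $\pi=\bra{\xi_B}_\x\W_1\ket{\xi_B}_\x$ acts on row $1$. In both cases $G$ is
self-adjoint. Indeed, in case (I) we have
$G=k_B^{-1}\sum_b\lambda(e_B\bar b^*)_\y\lambda(b)_1$, and taking the adjoint merely
replaces the basis $\{b\}$ by $\{\bar b^*\}$. In case (II) we have
$G=\Delta(e_B)_{\y1}$, because $\ip{x*y*\xi_B}{\xi_B}=\Tr(e_B(x*y))$.

\begin{lemma}\label{Lem:absorb}
Let $a\ge36s$. Suppose $Y\in\sum_P\xi_P^{\otimes a}\otimes\Y_P$ and
$\Psi\in\sum_P\xi_P^{\otimes a}\otimes\HH$, the last leg being $\y$. Then
\[
|\ip{\pi Y}\Psi-\ip{GY}\Psi|\le2^{1-s}\|Y\|\,\|\Psi\| .
\]
\end{lemma}

\begin{proof}
Put $\kappa(z,y)=\bra z_j\W_j\ket y_j$, an operator on leg $\x$. By Lemma
\ref{Lem:W}(a), together with Lemma \ref{Lem:bip}(d) in case (I) and Lemma
\ref{Lem:bip}(c) in case (II),
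\begin{equation}\label{Equ:kappa}
\kappa(z,y)\,\kappa(\xi_Q,\xi_P)=\ip yz\,\kappa(\xi_Q,\xi_P)
\qquad(y\in\Y_P,\ z\in\Y_Q).
\end{equation}
Choose disjoint sets $I_1,\dots,I_s$ of $36$ rows each. Define
\[
X_0=\ket{\xi_B}_\x Y,\qquad X_l=\frac1{36}\sum_{i\in I_l}\W_iX_{l-1}.
\]
Since $\W_j$ is a contraction, $\|X\|_j=(\re\ip{(1-\W_j)X}X)^{1/2}$ is a seminorm, and
\[
\|X\|_j\le\sqrt2\|X\|,\qquad
\|(1-\W_j)X\|,\ \|(1-\W_j^*)X\|\le\sqrt2\|X\|_j .
\]
In particular $\|\W_iX\|_j\le\|X\|_j+2\|X\|_i$. Let $v_l$ be the maximum of $\|X_l\|_j$,
where $j$ is $\y$ or a row outside $I_1\cup\dots\cup I_l$.

Take such a $j$ and distinct $i,i'\in I_l$. On the legs $(i,j)$, both $X_{l-1}$ and
$\W_{i'}X_{l-1}$ lie in $\sum_P\xi_P\otimes\Y_P$. So \eqref{Equ:kappa} gives
$\ip{(1-\W_j)\W_iX_{l-1}}{\W_{i'}X_{l-1}}=0$. Consequently
\[
\|X_l\|_j^2=\frac1{36^2}\sum_{i\in I_l}\|\W_iX_{l-1}\|_j^2\le\frac{9}{36}\,v_{l-1}^2 .
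\]
Thus $v_s\le2^{-s}\sqrt2\|Y\|$, and $\W_\y$ and $\W_\y^*$ both move $X_s$ by at most
$2^{1-s}\|Y\|$.

Finally, $X_s$ is an average of vectors $\W_{i_s}\cdots\W_{i_1}X_0$ with distinct rows
$i_l$. By \eqref{Equ:kappa},
$\kappa(\xi_Q,\xi_P)^s=\ip{\xi_P}{\xi_Q}^{s-1}\kappa(\xi_Q,\xi_P)$. Hence
$\ip{X_s}{X'}=\ip{\W_1X_0}{X'}$ for every $X'$ whose rows lie in
$\sum_Q\mathbb C\xi_Q^{\otimes a}$. Take $X'=(1-\W_\y)\ket{\xi_B}_\x\Psi$ in case (I)
and $X'=(1-\W^*_\y)\ket{\xi_B}_\x\Psi$ in case (II). The right side is then
$\ip{\pi Y}\Psi-\ip{GY}\Psi$, and the left side has modulus at most
$2^{1-s}\|Y\|\|\Psi\|$.
\end{proof}

\begin{proposition}\label{Prop:iter}
Let $T$ be a contraction from $\HH_0$, or from $\HH_0\otimes\HH_\y$, to
$\HH_0\otimes\HH_\y$. Let $T_1,\dots,T_t$ be its copies with distinct legs
$\y_1,\dots,\y_t$ in place of $\y$, where $1\le t\le s$. In either case, let $q$ be the
projection onto $\sum_P\xi_P^{\otimes40s}\otimes\Y_P^{\otimes t}$, acting on $40s$ rows
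and the legs $\y_j$. Then for every $\Phi$,
\[
\|q(\xi_B^{\otimes40s}\otimes T_t\cdots T_1\Phi)\|\le\gamma^{t-1}\|\Phi\|,
\qquad\text{where }\gamma=\|GT\|+2^{1-s}.
\]
\end{proposition}

\begin{proof}
We may assume $\gamma\le1$. Take a unit vector in the range of $q$. Apply $\bra{\xi_B}$
to $i$ of its rows and apply $T^*_{t-j+1}\cdots T_t^*$. Call the result $Y_{i,j}$ and its
norm $F(i,j)$. It suffices to show that $F(4t,t)\le\gamma^{t-1}$.

For $i<4t$ and $j<t$, use Lemma \ref{Lem:absorb} with $Y=Y_{i,j}$, $\y=\y_{t-j}$ and
$\Psi=TT^*Y$. As $\pi\ge\ket{\xi_B}\bra{\xi_B}$ and $G=G^*$, we get
\[
F(i+1,j+1)^2\le\|\pi T^*Y\|^2=\ip{\pi Y}\Psi\le\gamma\,F(i,j)\,F(i,j+1).
\]
Let $g(i,j)=\mathbb E\min(j,\beta_i)$, where $\beta_i$ is the number of heads in $i$
fair coin tosses. Then $g(0,j)=g(i,0)=0$ and $2g(i+1,j+1)=1+g(i,j)+g(i,j+1)$. By
induction $F(i,j)\le\gamma^{g(i,j)}$. Hoeffding's inequality gives
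$g(4t,t)\ge t-te^{-t/2}\ge t-1$.
\end{proof}

\section{Production of invariant vectors}\label{Sec:rep}

Let $s$ be as in Theorem \ref{Thm:rep} and put $\theta=4^{-s}$, so that
$\theta^{s-4}D\le1$. Fix $B\in\LL$ and write $k=k_B$. Left and right convolution by
$e_B/k$ commute. So $E(x)=k^{-2}e_B*x*e_B$ is the trace preserving conditional
expectation onto $\Sa=\A_B\cap\overline{\A_B}$.

\begin{definition}
The \emph{weighted normalizer} of $B$ is $\nu=k\sum_{b\in\onb(\Sa)}bb^*$.
\end{definition}

When $B=N\rtimes H\subset N\rtimes G$, this is the function
$g\mapsto[H:H\cap gHg^{-1}]^{-1}$. In general $\nu$ is central in $\Sa$: on a summand
$p\Sa\cong M_m(\mathbb C)$ it equals $w_p:=km^2/\Tr(p)$. In particular $\bar\nu=\nu$ and
$\nu e_B=e_B$.

Let $T=W^*_{0\y}\ket{\xi_B}_\y$. From the formula for $W^*$,
\begin{equation}\label{Equ:T}
Tu=\sqrt k\sum_{b\in\onb(\A_B)}b^*u\otimes\bar b,\qquad
(1\otimes E_B)Tu=\sqrt k\sum_{b\in\onb(\Sa)}b^*u\otimes\bar b .
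\end{equation}
Thus $\nu=T^*(1\otimes E_B)T$, and $0\le\nu\le1$. Put $\sigma=\Tr(\nu^s)^{1/2}$. Then
\begin{equation}\label{Equ:tail}
\Tr(\nu)=k\dim\Sa\le kD,\qquad\sigma^2\ge k,\qquad
\sum_{w_p<\theta}w_p^s\Tr(p)\le\theta^{s-1}kD\le\theta^2\sigma^2 .
\end{equation}
On $M_m(\mathbb C)$ with its usual trace, $\id\preceq m\operatorname{trace}(\cdot)1$. So
every central projection $p$ of $\Sa$ with $\nu p\le wp$ satisfies
\begin{equation}\label{Equ:cp}
pE(\cdot)\preceq\frac wk\Tr(\cdot)1 .
\end{equation}

\begin{lemma}\label{Lem:norms}
\begin{enumerate}
\item[(a)] In case (I), if $p=1_{[0,w]}(\nu)$ acts on leg $0$, then
$\|GpT\|\le\sqrt w$.
\item[(b)] In case (II), if $p$ is a minimal central projection of $\Sa$ and $R$ is the
projection of $\HH$ onto $\bar p\Sa$, then $\|GW_{0\y}R_\y\|\le\sqrt{w_p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $GpT=O\,W_{\x1}\ket{\xi_B}_\x$, where $O=\bra{\xi_B}_\x W^*_{\x\y}pT$ maps
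$\HH_\x\otimes\HH_0$ to $\HH_0\otimes\HH_\y$. So it is enough to bound $\|O\|$. By Lemma
\ref{Lem:W}(a) and $\bar p=p$,
\[
\ip{O(x\otimes u)}{v\otimes z}
=\Tr\big(z^*[(\xi_B\bar x)*(p\,\bar v^*\bar u)*\xi_B]\big).
\]
Let $X=\sum_lx_l\otimes u_l$ and $Z=\sum_iv_i\otimes z_i$, with the $v_i$ orthonormal. Put
\[
c=\sum_l\xi_B\bar x_l\otimes\bar u_l\otimes\xi_B,\qquad
a_i=e_B\otimes\bar v_ip\otimes e_B ,
\]
and let $\varphi\colon\A^{\otimes3}\to\A$ be the triple convolution. Then
$\ip{OX}Z=\sum_i\Tr(z_i^*\varphi(a_i^*c))$. Since $\varphi$ is completely positive, the
Cauchy--Schwarz inequality gives
\[
|\ip{OX}Z|^2\le\Tr(\varphi(c^*c))\sum_{i,j}\Tr(z_i^*\varphi(a_i^*a_j)z_j).
\]
The first factor is $\|c\|^2\le\|X\|^2/k$. By \eqref{Equ:cp}, the matrix with entries
$\varphi(a_i^*a_j)=k^2pE(\bar v_i^*\bar v_j)$ is at most $kw$ times the identity. So the
second factor is at most $kw\|Z\|^2$.

(b) Note that $RcR=R\,\bar pE(c)R$ for $c\in\A$, and that $w_{\bar p}=w_p$. By Lemma
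\ref{Lem:W}(b), \eqref{Equ:cp} and \eqref{Equ:haar},
\[
R_\y W^*(1\otimes\cdot\,)WR_\y\preceq R_\y\Delta(\cdot)R_\y\preceq
\frac{w_p}k\Tr(\cdot)1 .
\]
Apply this to the leg $\y$ of $G=\Delta(e_B)_{\y1}$. By \eqref{Equ:haar} again,
$R_\y W_{0\y}^*GW_{0\y}R_\y\le w_p$. It remains to note that $G^2\le G$.
\end{proof}

Let $\K=\HH^{\otimes61s}$, consisting of $60s$ rows and the legs $\y_1,\dots,\y_s$. On
$\HH_0\otimes\K$ define
\[
\Gamma=W^*_{0\y_s}\cdots W^*_{0\y_1},\qquad A=q_{60s,s}\,\Gamma\,q_{61s,0}.
\]
These operators do not depend on $B$. Write $\zeta=\zeta_B$. For a minimal central
projection $p$ of $\Sa$, let $z_p$ be obtained from $\Gamma(p\otimes\zeta)$ by applying
$E_B$ to every leg $\y_j$. By \eqref{Equ:T}, each leg $\y_j$ of $z_p$ lies in
$\bar p\Sa$, and
\begin{equation}\label{Equ:zp}
\bra\zeta\Gamma^*z_p=w_p^s\,p .
\end{equation}

\begin{proposition}\label{Prop:sing}
\begin{enumerate}
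\item[(a)] $\|A(1\otimes\zeta)-\sum_pz_p\|\le\theta\sigma$.
\item[(b)] If $w_p\ge\theta$, then
$\|A^*z_p-w_p^s\,p\otimes\zeta\|\le\theta\,w_p^s\Tr(p)^{1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $f$ be a minimal central projection of $\A_B$, with
$f\A_B\cong M_{m_f}(\mathbb C)$. By \eqref{Equ:T}, $T$ commutes with $f$ on leg $0$, and
$km_f^2=\|T(f)\|^2\le\Tr(f)$. Summing over $f$, we note for later use that
\begin{equation}\label{Equ:dim}
k\dim\A_B\le n .
\end{equation}

Let $h=h_f$ be the largest number in $[0,1]$ with
$\Tr(f1_{[h,1]}(\nu))\ge h\Tr(f)$, and put $r=1_{(h,1]}(\nu)$. By maximality,
$\Tr(fr)\le h\Tr(f)$. Computing with matrix units in \eqref{Equ:T} gives the operator
norm
\[
\|r\circ T\circ f\|^2=\frac{km_f^2}{\Tr(f)}\cdot\frac{\Tr(fr)}{\Tr(f)}\le h .
\]
With Lemma \ref{Lem:norms}(a), this shows that $\|G\circ T\circ f\|\le2\sqrt h$ in case
(I).

Apply Proposition \ref{Prop:iter} to $T\circ f$ on the $s-1$ legs $\y_2,\dots,\y_s$, with
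$\Phi=T_1(f)$. Here $\gamma^2\le16\max(h_f,\theta)$. Different $f$ give orthogonal
vectors, so
\[
\|q_{40s,s}\Gamma(1\otimes\xi_B^{\otimes41s})\|^2
\le16^s\sum_fkm_f^2\,(h_f^{s-2}+\theta^{s-2}).
\]
Now $km_f^2h_f^{s-2}\le\Tr(f)h_f^{s-2}\le\Tr(f\nu^{s-3})$ by the choice of $h_f$. Also
$\nu^{s-3}\le\theta^{-3}\nu^s+\theta^{s-4}\nu$. By \eqref{Equ:tail}, the right side is
therefore at most
\[
16^s(\theta^{-3}\sigma^2+2\theta^{s-4}kD)\le2^{12s}\sigma^2 .
\]
Corollary \ref{Cor:herald} with $t=20s$ now bounds the error in (a) by
$81s\,2^{-10s}2^{6s}\sigma\le\theta\sigma$.

(b) Write $z_p=\xi_B^{\otimes60s}\otimes\Phi$, so that $\|\Phi\|^2=w_p^s\Tr(p)$. Since
the legs $\y_j$ of $\Phi$ lie in $\bar p\Sa$, the vector $\Gamma^*\Phi$ is obtained by
applying $s$ copies of $W_{0\y}R_\y$. Use Proposition \ref{Prop:iter} in case (II). By
Lemma \ref{Lem:norms}(b), $\gamma\le3\sqrt{w_p}$. Hence
\[
\|q_{41s,0}(\xi_B^{\otimes40s}\otimes\Gamma^*\Phi)\|
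\le3^s\theta^{-1/2}w_p^s\Tr(p)^{1/2}\le2^{6s}w_p^s\Tr(p)^{1/2}.
\]
As $A^*z_p=q_{61s,0}\Gamma^*z_p$, part (b) follows from \eqref{Equ:zp} and Corollary
\ref{Cor:herald} with $t=20s$.
\end{proof}

\begin{proposition}\label{Prop:nu}
There is a contraction $U\colon\K\to\HH\otimes\K$, independent of $B$, with
\[
\|U\zeta_B-\sigma^{-1}\nu^{s/2}\otimes\zeta_B\|\le10\theta .
\]
\end{proposition}

\begin{proof}
Let $L=A\ket1_0$, and let $U_L$ and $U_A$ be the partial isometries in the polar
decompositions of $L$ and $A$. We take $U=U_A^*U_L$. All sums below run over the $p$ with
$w_p\ge\theta$. Put $z=\sum z_p$ and
\[
\alpha_p=A(p\otimes\zeta)-z_p,\qquad\beta_p=A^*z_p-w_p^s\,p\otimes\zeta .
\]
The operators $A$, $A^*$ and $U_A^*$ commute with right multiplications on leg $0$. So
$\alpha_p$, $\beta_p$ and $U_A^*z_p$ lie in $\HH p\otimes\K$, and these subspaces are
mutually orthogonal. Proposition \ref{Prop:sing} therefore gives
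$\sum\|\alpha_p\|^2\le\theta^2\sigma^2$ and
$\|\bra1_0\beta_p\|\le\theta w_p^s\Tr(p)$. Using \eqref{Equ:tail} for the omitted terms,
we obtain
\[
\|L\zeta-z\|\le2\theta\sigma,\qquad\|L^*z-\sigma^2\zeta\|\le2\theta\sigma^2 .
\]
By Lemma \ref{Lem:polar}, $\|U_L\zeta-z/\sigma\|\le6\theta$.

Next apply Lemma \ref{Lem:polar} to $A$, the vectors $w_p^{s/2}p\otimes\zeta$ and $z_p$,
and the number $w_p^{s/2}$. Summing over $p$,
\[
\Big\|U_A^*z-\sum w_p^{s/2}p\otimes\zeta\Big\|^2
\le4\sum\big(\|\alpha_p\|^2+w_p^{-s}\|\beta_p\|^2\big)\le8\theta^2\sigma^2 .
\]
Finally $\|\nu^{s/2}-\sum w_p^{s/2}p\|\le\theta\sigma$ by \eqref{Equ:tail}. The three
errors add up to at most $(6+3+1)\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:rep}]
The first class consists of the $B$ with $\Tr(\nu)\le\theta n/16$. For these, take $U$
from Proposition \ref{Prop:nu} and $\eta_B=\nu^{s/2}/\sigma$. The projection
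$1_{[\theta,1]}(\nu)$ has trace at most $n/16$. By the Cauchy--Schwarz inequality and
\eqref{Equ:tail}, $|\ip{\eta_B}{\xi_M}|\le\frac14+\theta\le\frac12$.

Now suppose $B\ne M$ and $\Tr(\nu)>\theta n/16$. By \eqref{Equ:tail} and \eqref{Equ:dim},
$\dim\Sa>\frac\theta{16}\dim\A_B$. The $C^*$-algebra $(\A,*)$ is the orthogonal sum of
$\mathbb C1$ and further minimal ideals $\mathcal I_j\cong M_{m_j}(\mathbb C)$. Fix an
orthonormal basis of each $\mathcal I_j$, independently of $B$; this gives $D-1$ vectors
in all. Let $r_j$ be the rank in $\mathcal I_j$ of the projection $e_B/k$ of $(\A,*)$.
Then
\[
\dim\A_B=1+\sum r_jm_j,\qquad\dim\Sa=1+\sum r_j^2 .
\]
Since $\Sa$ contains $1$ and $e_B\ne1$, we have $\dim\Sa\ge2$. So
$\sum r_j^2>\frac\theta{32}\sum r_jm_j$, and $r_j/m_j>\theta/32$ for some $j$.

The average of $\|E_Bu\|^2$ over the basis of $\mathcal I_j$ is $r_j/m_j$. Hence some
basis vector $u$ has $\|E_Bu\|^2>\theta/32$, and we place $B$ in a class labelled by $u$.
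Put $\eta_B=E_Bu/\|E_Bu\|$, which is orthogonal to $\xi_M$. Corollary \ref{Cor:rep} with
$t=61s$ supplies $U$, with error less than $\theta$.
\end{proof}

\section{Number of intermediate subfactors}\label{Sec:number}

We begin with the rigidity statement, which concerns only vectors in Hilbert spaces.

\begin{proposition}\label{Prop:entropy}
There is an absolute constant $c_0$ with the following property. Let $(\zeta_i)_{i\in\F}$
be a nonempty finite family of unit vectors in a finite dimensional Hilbert space $\K$.
Then there is a probability measure $\mu$ on $\F$ such that:
\begin{enumerate}
\item[(a)] $\mu_i\le e(\dim\K)^2/|\F|$ for all $i$;
\item[(b)] whenever $0<\epsilon\le1$, the $\eta_i$ are unit vectors in a finite
dimensional Hilbert space $\E$, and $U\colon\K\to\E\otimes\K$ is a contraction with
$\sum\mu_i\|U\zeta_i-\eta_i\otimes\zeta_i\|\le\epsilon$, one has
\[
1-\Big\|\sum\mu_i\eta_i\Big\|^2=\frac12\sum_{i,j}\mu_i\mu_j\|\eta_i-\eta_j\|^2
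\le c_0\,\epsilon^{1/4}\log(2\dim\E\dim\K).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $S(\mu)$ for the entropy of $\rho_\mu=\sum\mu_i\ket{\zeta_i}\bra{\zeta_i}$. Choose
$\mu$ to maximize $H(\mu)-2S(\mu)$, and let $\Lambda$ be the maximum. The uniform measure
shows that $\Lambda\ge\log|\F|-2\log\dim\K$.

(a) Suppose $\mu_i=t\in(0,1)$ and write $\mu=t\delta_i+(1-t)\mu'$. Then
$H(\mu)\le t\log(e/t)+(1-t)H(\mu')$, and $S(\mu)\ge(1-t)S(\mu')$ by concavity. So
$\Lambda\le t\log(e/t)+(1-t)\Lambda$, that is, $t\le e^{1-\Lambda}$. If $t=1$, then
$\Lambda=0$ and the same inequality holds.

(b) Put $\E'=\mathbb C\oplus\E\oplus\mathbb C$ and
\[
\eta_i'=\tfrac1{\sqrt2}(1\oplus\eta_i\oplus0),\qquad
V=\tfrac1{\sqrt2}\big(1\oplus U\oplus(1-U^*U)^{1/2}\big)\colon\K\to\E'\otimes\K .
\]
Then $V$ is an isometry, and
$\|V\zeta_i-\eta_i'\otimes\zeta_i\|^2\le\|U\zeta_i-\eta_i\otimes\zeta_i\|$. Let $\rho'$
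be the $\mu$-average of the pure states $\eta'_i\otimes\zeta_i$. We get
$\frac12\|\rho'-V\rho_\mu V^*\|_1\le\sqrt\epsilon$, and so
\[
S(\rho')\le S(\mu)+\epsilon',\qquad
\epsilon':=\sqrt\epsilon\log(\dim\E'\dim\K)+2\epsilon^{1/4}.
\]

Fix an orthonormal basis $(g_z)$ of $\E'$. Put $p_i(z)=|\ip{\eta_i'}{g_z}|^2$ and
$p=\sum\mu_ip_i$. For $p(z)>0$ put $\mu^z_i=\mu_ip_i(z)/p(z)$. The mutual information of
$i$ and $z$ is
\[
I=H(p)-\sum_i\mu_iH(p_i)=H(\mu)-\sum_zp(z)H(\mu^z).
\]
Compress $\E'$ to the diagonal in this basis. Monotonicity of the Holevo quantity gives
\[
I+\sum_zp(z)S(\mu^z)\le S(\rho')\le S(\mu)+\epsilon' .
\]
On the other hand, comparing $\mu$ with the measures $\mu^z$, maximality gives
$S(\mu)-\sum_zp(z)S(\mu^z)\le I/2$. Therefore $I\le2\epsilon'$. By Pinsker's inequality,
\begin{equation}\label{Equ:pinsker}
\sum_{i,j}\mu_i\mu_j\|p_i-p_j\|_1^2\le16\epsilon' .
\end{equation}

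Now choose the basis at random according to Haar measure; compare \cite{RRS}. Let
$\alpha_{ij}=\cos^{-1}|\ip{\eta_i'}{\eta_j'}|$. The operator
$\ket{\eta_i'}\bra{\eta_i'}-\ket{\eta_j'}\bra{\eta_j'}$ has eigenvalues
$\pm\sin\alpha_{ij}$ and $0$. The squared moduli of the coordinates of a random unit
vector are distributed as independent mean one exponential variables $X_l$ divided by
their sum, and these ratios are independent of the sum. Hence
\[
\mathbb E\|p_i-p_j\|_1=\sin\alpha_{ij}\;\mathbb E|X_1-X_2|=\sin\alpha_{ij}.
\]
By \eqref{Equ:pinsker} and Jensen's inequality,
$\sum\mu_i\mu_j\sin^2\alpha_{ij}\le16\epsilon'$. Since
$\cos^2\alpha_{ij}=\frac14|1+\ip{\eta_i}{\eta_j}|^2\le1-\frac14\|\eta_i-\eta_j\|^2$, the
quantity in (b) is at most $32\epsilon'$.
\end{proof}

\begin{theorem}\label{Thm:join}
There is an absolute constant $s_0$ such that the following holds with
$s=s_0+\lceil\sqrt{\log_2D}\,\rceil$. If $\F\subset\LL\setminus\{M\}$ and $P\vee Q=M$ for
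all distinct $P,Q\in\F$, then $|\F|\le D^{125s}$.
\end{theorem}

\begin{proof}
Let $\theta=4^{-s}$. Since $\log D\le s^2$, we can choose the integer $s_0\ge10$ so that
\begin{equation}\label{Equ:small}
c_0(10\theta)^{1/4}\log(2D^{61s+1})\le\tfrac1{100}\qquad\text{for all }D\ge2 .
\end{equation}
The set $\F$ is finite by \cite{Wa}. Suppose $|\F|>D^{125s}$. One class of Theorem
\ref{Thm:rep} then contains at least $D^{125s-1}\ge eD^{122s}/\theta$ members of $\F$.
Apply Proposition \ref{Prop:entropy} to these members and the vectors
$\zeta_P=\xi_P^{\otimes61s}$. The resulting measure satisfies $\mu_P\le\theta$ for all
$P$. Define
\[
f(x)=\sum_P\mu_P\|x-E_Px\|,
\]
and let $\beta$ be the minimum of $f$ on the unit sphere of $\xi_M^\perp$.

We first show that $\beta$ is small. Let $\eta=\sum\mu_P\eta_P$. By Proposition
\ref{Prop:entropy}(b) and \eqref{Equ:small},
\[
\sum\mu_P\|\eta_P-\eta\|^2=1-\|\eta\|^2\le\tfrac1{100}.
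\]
As $\eta_P\in\A_P$, it follows that $f(\eta)\le\frac1{10}$. The component of $\eta$
orthogonal to $\xi_M$ has the same value of $f$, and its squared norm is at least
$0.99-0.25$. So $\beta\le\frac15$.

Now let $u\perp\xi_M$ be a unit vector with $f(u)=\beta$. For distinct $P,Q\in\F$ we have
$\A_P\cap\A_Q=M'\cap M_1=\mathbb C1$. So at most one $P$ satisfies $E_Pu=u$. Put $d_P=u$
for that $P$, and $d_P=(u-E_Pu)/\|u-E_Pu\|$ for the others. Let $d=\sum\mu_Pd_P$, a
vector in $\xi_M^\perp$.

For a unit vector $v\perp\xi_M$ and $t>0$ we have
$f(u+tv)\ge\beta\|u+tv\|\ge f(u)-\beta t$. The right derivative of $f(u+tv)$ at $t=0$ is
at most $\re\ip vd+2\theta$, where $2\theta$ accounts for the exceptional $P$. Therefore
\[
\|d\|\le\beta+2\theta<\tfrac12 .
\]
However, the second contraction of Corollary \ref{Cor:rep} satisfies
\[
\sum\mu_P\|U'\zeta_P-d_P\otimes\zeta_P\|\le3\cdot2^{-30s}+2\theta\le10\theta .
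\]
By Proposition \ref{Prop:entropy}(b) and \eqref{Equ:small}, $\|d\|^2\ge0.99$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:min}]
Two distinct maximal intermediate subfactors generate $M$, so Theorem \ref{Thm:join}
bounds their number by $D^{C\sqrt{\log D}}$. The basic construction
$P\mapsto\langle M,e_P\rangle$ is an order reversing bijection from $\LL(N\subset M)$
onto $\LL(M\subset M_1)$. The subfactor $M\subset M_1$ is irreducible and
$\dim(M'\cap M_2)=D$. So the same bound holds for minimal intermediate subfactors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:inter}]
Identify $\HH\otimes\overline{\HH}$ with the Hilbert--Schmidt operators on $\HH$, and
let $u=\id/\sqrt D$. Then $\|E_Pu\|\ge D^{-1/2}$, and the normalization of $E_Pu$ is
$\eta_P=E_P/\sqrt{\dim\A_P}$.

These vectors are separated. Let $P\ne Q$ with $k_P\le k_Q$, and put $c=\Tr(e_Pe_Q)$. The
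element $c^{-1}e_Q*e_P$ is a projection by Lemma \ref{Lem:bip}(d), and it dominates
$e_P\vee e_Q$ by \cite{BDLR}. Since $[Q:P\cap Q]\ge2$, taking traces gives
\[
k_Pk_Q/c\ge k_P+k_Q-k_{P\cap Q}\ge\tfrac32k_P .
\]
Hence $\|E_Q\xi_P\|^2=c/k_Q\le\frac23$, and so
\[
\|\eta_P-\eta_Q\|^2\ge\|(1-E_Q)(\eta_P-\eta_Q)\xi_P\|^2\ge\frac1{3D}.
\]

Let $t=\lceil C_1\log D\rceil$, where the absolute constant $C_1$ is so large that
$\epsilon=2^{1-t/2}\sqrt D$ satisfies $\epsilon\le1$ and
$c_0\epsilon^{1/4}\log(2D^{t+2})<1/(12D)$ for all $D\ge2$. Apply Proposition
\ref{Prop:entropy} to $(\xi_P^{\otimes t})_{P\in\LL}$, with the first contraction of
Corollary \ref{Cor:rep}. Part (b) gives $\sum_{P\ne Q}\mu_P\mu_Q<\frac12$, so
$\mu_P>\frac12$ for some $P$. By part (a), $|\LL|<2eD^{2t}$.
\end{proof}

\begin{remark}
For $R\rtimes H\subset R\rtimes G$, the number $D$ counts the double cosets of $H$ in
$G$. So a finite transitive permutation group of rank $D$ has at most
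$D^{C\sqrt{\log D}}$ maximal, and at most as many minimal, nontrivial systems of
imprimitivity, whatever its degree. The proof does not use the classification of finite
simple groups.
\end{remark}

\end{document}
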